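\documentclass[12pt]{amsart}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Entire translating solitons over hyperbolic space]
{Entire translating solitons over hyperbolic space and their boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the entire translating graphs of mean curvature flow in
$\Hy^n\times\R$, and in $\mathbb{E}(\kappa,\tau)$ with $\kappa<0$, are described by their
values on the ideal boundary. Those at bounded vertical distance from the bowl soliton
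correspond bijectively and isometrically to $L^\infty(S^{n-1})$. The growth condition is
optimal. If any unbounded growth is allowed, there are solitons with boundary values almost
nowhere, and solitons other than the bowl which are asymptotic to it off a compact null set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Hy^n$, $n\ge2$, be hyperbolic space with metric $g$, and let $r$ be the distance to a
point $o$. We give $\Hy^n\times\R$ the metric
\[
\bar g=g+(ds+Z)^2 .
\]
Here $Z=2\tau(\cosh r-1)\,d\vartheta$ in polar coordinates if $n=2$, while $\tau=0$ and $Z=0$
if $n\geq3$. This covers the Riemannian products and, after scaling, all the homogeneous spaces
$\mathbb{E}(\kappa,\tau)$ with $\kappa<0$. We identify one-forms and vector fields on $\Hy^n$.
The graph $s=u$ translates vertically with speed $c>0$ under mean curvature flow when
\begin{equation}\label{eq}
\Div\frac{G}{W}=\frac cW,\qquad G=\nabla u+Z,\qquad W=\sqrt{1+|G|^2}.
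\end{equation}
Equivalently, $g^{ij}\nabla_iG_j=c$, where $g^{ij}=\delta_{ij}-G_iG_j/W^2$ in an orthonormal
frame. Throughout,
\[
m=n-1,\qquad a=c/m .
\]

Over the Euclidean plane the corresponding equation is rigid.

\begin{theorem}[\cite{Wa,SX}]
Every entire translating graph in $\R^3$ is a translate of the rotationally symmetric one.
\end{theorem}

In $\Hy^n\times\R$ there is again a rotationally symmetric entire solution, the \emph{bowl},
and there are entire solutions constant on horospheres; see Bueno \cite{B1} and
Lira--Mart\'in \cite{LM}. Bueno \cite{B2} characterized the bowl in $\Hy^2\times\R$ among
solitons with one end smoothly asymptotic to it. Casteras, Heinonen, Holopainen and Lira
\cite{CHHL} constructed entire solitons over Cartan--Hadamard manifolds and solved an
asymptotic Dirichlet problem under conditions on the curvature. The recent paper \cite{E} poses
the problem of describing the entire solitons over the hyperbolic plane, for instance by their
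behaviour at the ideal boundary, and of characterizing the bowl among them.

We identify $\partial_\infty\Hy^n$ with $S^{n-1}$ and use Lebesgue measure on it. A
\emph{tube} at $\xi\in S^{n-1}$ is the set of points within a fixed distance of the ray from
$o$ to $\xi$. We say that $u$ has \emph{boundary value} $f(\xi)\in\R$ at $\xi$ if
$u-ar\to f(\xi)$ at infinity in every tube at $\xi$. Our first result holds for all entire
solitons.

\begin{theorem}\label{fatou}
Let $u$ be an entire solution of \eqref{eq}. For almost every $\xi$, either $u$ has a boundary
value at $\xi$, or $u-ar$ is unbounded in some tube at $\xi$.
\end{theorem}

Let $\cS$ be the set of entire solutions for which $u-ar$ is bounded. Our main result
classifies them.

\begin{theorem}\label{main}
For each $f\in L^\infty(S^{n-1})$ there is exactly one $u_f\in\cS$ with boundary values $f$
almost everywhere, and every element of $\cS$ arises in this way. Moreover
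\begin{equation}\label{iso}
\sup_{\Hy^n}(u_{\tilde f}-u_f)=\esssup_{S^{n-1}}(\tilde f-f).
\end{equation}
If $f$ is continuous, then $u_f-ar$ extends continuously by $f$ to the ideal boundary.
\end{theorem}

By uniqueness, the solution $B$ with $f=0$ is rotationally symmetric. Two rotationally symmetric
entire solutions differ by a constant, by the maximum principle on balls. So $B$ is the bowl,
$\cS$ consists of the solitons at bounded vertical distance from it, and its vertical
translates are the only members of $\cS$ with almost everywhere constant boundary values.

The Poisson kernel shows that a harmonic function can be unbounded because of a single boundary
point. In the following cases this cannot happen to a soliton.

\begin{theorem}\label{remove}
Let $\tau=0$, and assume $c\le1$ if $n=2$. Let $u$ be an entire solution and $M$ a constant
such that $\limsup_{P\to\xi}|u-ar|(P)\le M$ for all but finitely many $\xi$. Then $u\in\cS$.
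In particular, if $u-B\to0$ at all but finitely many boundary points, then $u=B$.
\end{theorem}

One might hope to extend Theorem \ref{main} to solitons that leave the bowl sufficiently slowly.
Both the existence of boundary values and the uniqueness then fail.

\begin{theorem}\label{counter}
Let $\omega:[0,\infty)\to[3,\infty)$ be nondecreasing and unbounded. Among the entire solutions
with $|u-B|\le\omega(r)$ there are
\begin{enumerate}
\item[(i)] one for which $u-ar$ has a finite limit along almost no ray from $o$;
\item[(ii)] one with $u\ne B$ such that $u-B$ extends continuously by zero to
$S^{n-1}\setminus E$, where $E$ is compact and has measure zero.
\end{enumerate}
\end{theorem}

Thus $\cS$ is the largest growth class around the bowl in which boundary values describe the
solitons, and they cannot describe all entire solitons. This is the sense in which we answer the
problem of \cite{E}. We do not parametrize the solitons outside $\cS$ by other data.

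For minimal graphs over $\Hy^2$, continuous boundary data were treated by Nelli--Rosenberg
\cite{NR} and Fatou theorems by Espinar--Rosenberg \cite{ER}. In our problem too, continuous data
require only barriers. The difficulty is uniqueness for measurable data. The difference of two
solutions satisfies a linear equation whose coefficients may oscillate on all scales at the
boundary, and the harmonic measure of such an equation can be singular. We deal with this by an
explicit auxiliary function. It plays the role of the Carleson condition of
Fefferman--Kenig--Pipher \cite{FKP}, and is modelled on the exponential weights used for BMO
martingales \cite{Kaz}.

Section \ref{s2} contains the derivative estimates and barriers. Theorem \ref{fatou} is proved in
section \ref{s3}. In section \ref{s4} we prove a stability estimate and Theorems \ref{main} and
\ref{remove}. The examples of Theorem \ref{counter} are built in section \ref{s5}. All constants
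may depend on $n,c,\tau$.

\section{Bounded oscillation implies bounded gradient}\label{s2}

The difference of two solutions satisfies a linear elliptic equation without zeroth order term,
so the weak and strong maximum principles apply to it. Solutions are real analytic. The covariant
derivatives of $Z$ of every order are bounded, and $|Z|=2|\tau|\tanh(r/2)$. The next lemma uses
Korevaar's method \cite{Ko}.

\begin{lemma}\label{grad}
If $u$ solves \eqref{eq} in $B_1(P)$ and $|u-u(P)|\le M$ there, then
$|\nabla^ku(P)|\le C(k,M)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
We may assume $M\ge1$ and, shrinking the ball slightly, that $u$ is smooth on its closure. Let
$\Sigma$ be the graph, $N$ its upward normal and
$\mathcal D=\Delta_\Sigma+c\langle\partial_s,\nabla^\Sigma\,\cdot\,\rangle$. Since $\partial_s$ is
a Killing field, $\Theta=\langle N,\partial_s\rangle=1/W$ satisfies
$\mathcal D\Theta+(|\mathrm{II}|^2+\overline{\mathrm{Ric}}(N,N))\Theta=0$. Hence
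\[
\mathcal DW\ge 2|\nabla^\Sigma W|^2/W-CW .
\]
Put $\phi=\frac12-\dist(\cdot,P)^2+\frac{s-u(P)}{4M}$ and $\eta=e^{\Lambda\phi}-1$. On $\Sigma$ we
have $\eta>0$ above $P$ and $\eta<0$ above the boundary of the ball. The ambient gradient and
Hessian of $\phi$ are bounded and the mean curvature is at most $c$, so $|\mathcal D\phi|\le C$.
At the maximum of $\eta W$ we get $\mathcal D\eta\le C\eta$, and therefore
$\Lambda^2|\nabla^\Sigma\phi|^2\le C(\Lambda+1)$. On the other hand,
\[
|\nabla^\Sigma\phi|\ge\langle\nabla^\Sigma\phi,\partial_s\rangle\ge\frac1{4M}-\frac CW .
\]
For large $\Lambda=\Lambda(M)$ this bounds $W$ at the maximum point, and hence at $P$. The same
argument on smaller balls bounds $W$ in $B_{1/2}(P)$. The interior H\"older gradient estimate and
Schauder theory \cite[Chapters 13 and 6]{GT} bound the higher derivatives.
\end{proof}

\begin{lemma}\label{dir}
The Dirichlet problem for \eqref{eq} in $B_R(o)$ is solvable for all smooth boundary data.
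\end{lemma}

\begin{proof}
Extend the data to a smooth function $h$ on the closed ball. For $h\pm K(R-r)$ the component of
$G$ orthogonal to $\nabla r$ is bounded independently of $K$. Thus
$g^{ij}\nabla_i\nabla_jr\ge\frac12$ for large $K$, and $\pm g^{ij}\nabla_iG_j\le C-K/2$. These
functions are then upper and lower barriers, since their conical point at $o$ cannot be a point
of contact. This bounds $u$, and bounds $W$ on the boundary. In the proof of Lemma \ref{grad},
applied in $B_1(P)\cap B_R(o)$, the maximum is either interior or on $\partial B_R(o)$. So $W$ is
bounded everywhere.

These bounds are uniform for the problems with speed $\sigma c$ and data $\sigma h$,
$0\le\sigma\le1$, and $u=0$ solves the problem for $\sigma=0$. The global H\"older gradient
estimate and the continuity method \cite[Chapters 13 and 17]{GT} give the solution.
\end{proof}

We now pass to the half-space model $\{(x,y):x\in\R^m,\ y>0\}$ with $o=(0,1)$, and put
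$t=-\log y$. Then $g=dt^2+e^{2t}|dx|^2$, with orthonormal frame
\[
D_i=e^{-t}\partial_{x_i}\quad(i\le m),\qquad D_n=\partial_t .
\]
We write $D\cdot X=\sum_i D_iX_i$, so that $\Div X=D\cdot X+mX_n$, and $X'=(X_1,\dots,X_m)$.
Integrals are taken with respect to $dx\,dt$, for which each $D_i$ is skew-adjoint. When $n=2$
we have $Z=2\tau\,dx/y+4\tau\,d\arg(x+iy+i)$. Set
\begin{equation}\label{vb}
v=(u-ar)+b,\qquad b=a(r-t)+4\tau\arg(x+iy+i),
\end{equation}
where the last term is absent if $n\ge3$. Since $\cosh r=(1+|x|^2+y^2)/(2y)$, the function $b$ is
continuous on $\{y\ge0\}$. We write $b(x)$ for its values on $\{y=0\}$.

Now $G=G_0+Dv$ with the constant vector $G_0=2\tau e_1+ae_n$, and \eqref{eq} becomes
\begin{equation}\label{nondiv}
Lv:=g^{ij}D_iD_jv+mv_t=0 .
\end{equation}
With $W(q)=\sqrt{1+|G_0+q|^2}$, its divergence form is
\begin{equation}\label{div}
D\cdot\Phi(Dv)+\Psi(Dv)=0,\qquad \Phi(q)=\frac{G_0+q}{W(q)},\quad\Psi(q)=\frac{mq_n}{W(q)} .
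\end{equation}
Constants are solutions. If $v$ is a solution, so is its \emph{rescaling at} $(x_0,t_0)$, the
function $v(x_0+e^{-t_0}x,\,t_0+t)$. We call $\lim_{t\to\infty}v(\cdot,t)$ the \emph{trace} of
$v$. It equals $f+b$ when $u$ has boundary values $f$.

Let $Q=\{|x|<1,\ t>0\}$, and let $Q^*$ be its hyperbolic $1$-neighborhood.

\begin{lemma}\label{barrier}
Let $\Omega$ be an open set on which $t$ is bounded above, and let $v\in C(\overline\Omega)$
solve \eqref{nondiv} in $\Omega$. If $|v|\le M$ in $\Omega\cap Q$ and $|v|\le\delta$ on
$\partial\Omega\cap Q$, then
\[
|v|\le\delta+M\bigl(|x|^2+8ne^{-t/2}\bigr)\quad\text{in }\Omega\cap Q .
\]
\end{lemma}

\begin{proof}
Regard $L$ as a linear operator with $0<(g^{ij})\le I$. In $Q$ we have $L|x|^2\le2ne^{-t}$ and
$Le^{-t/2}\le-\frac14e^{-t/2}$. So the right side is a supersolution, and it dominates $|v|$ on
$\partial(\Omega\cap Q)$.
\end{proof}

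\section{Boundedness implies convergence almost everywhere}\label{s3}

For a solution $v$ put
\[
\e=\bigl(|Dv|^2+|D^2v|^2\bigr)^{1/2},\quad A=\Phi'(Dv),\quad A_0=\Phi'(0),\quad\beta=m/W(0),
\]
where $D^2v=(D_iD_jv)$. Note that $A=(g^{ij})/W$ and $\Psi'(q)=\beta e_n+O(|q|)$. Let
\[
\cL F=D\cdot(A\,DF)+\beta F_t .
\]

\begin{lemma}\label{zeta}
Let $v$ be a solution with $|v|\le M$ on the hyperbolic $1$-neighborhood of an open set $U$. For
every $\Lambda\geq1$ there is a smooth function $\zeta$ on $U$ with
\[
0\le\zeta\le C_\Lambda,\qquad|D\zeta|\le C_\Lambda\e,\qquad
\cL\zeta\ge\Lambda(\e^2+\e|D\zeta|),
\]
where $C_\Lambda$ depends only on $M$ and $\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{grad}, $\e\le C$ on $U$, and $L$ and $\cL$ are uniformly elliptic there. We write
$\lambda$ for small positive constants depending on $M$. Apply $D_k$ to \eqref{nondiv}. Since
$[D_n,D_i]=-D_i$ for $i\le m$, and $D_kg^{ij}$ is bounded, we get $|LD_kv|\le C\e$. Therefore
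\[
L|Dv|^2\ge\lambda|D^2v|^2-C|Dv|^2,\qquad Lv^2\ge\lambda|Dv|^2 .
\]
For large $K$, the function $\zeta_0=Kv^2+|Dv|^2$ thus satisfies $L\zeta_0\ge\lambda\e^2$ and
$|D\zeta_0|\le C\e$. Also $\cL F=W^{-1}LF+O(\e|DF|)$ for every $F$. Hence $\zeta=e^{k\zeta_0}$
satisfies
\[
\cL\zeta\ge k\zeta\bigl(\lambda\e^2-C\e|D\zeta_0|+\lambda k|D\zeta_0|^2\bigr)
\ge k\zeta\Bigl(\frac\lambda2\e^2+\Lambda\e|D\zeta_0|\Bigr)
\]
once $2\lambda^2k\ge(C+\Lambda)^2$. It remains to take $k\ge2\Lambda/\lambda$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fatou}]
We localize to a sawtooth region, as in the local Fatou theorem for harmonic functions
\cite[Chapter VII]{St}. Fix an integer $M$. Let $E$ be the compact set of those $\xi\in\R^m$,
$|\xi|\le M$, for which $|v|\le M$ within distance $4$ of the ray $\{\xi\}\times[0,\infty)$. It
suffices to show that $v$ has a limit in all tubes at almost every $\xi\in E$ at which it is
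bounded in all tubes.

Let $\chi=\chi_0(e^t\dist(x,E))\chi_1(t)$. Here $\chi_0,\chi_1$ are cutoff functions with
$\chi_0=1$ on $[0,1]$, $\chi_0=0$ on $[2,\infty)$, $\chi_1=0$ for $t\le0$ and $\chi_1=1$ for
$t\ge1$. Then $D\chi$ is bounded, and its support meets each vertical line in length at most
$1+\log2$. So $D\chi\in L^1(dx\,dt)$. Lemma \ref{zeta} with $\Lambda=1$ gives
\[
\int_{t<T}\chi\e^2\le\int_{t=T}\chi\bigl((AD\zeta)_n+\beta\zeta\bigr)
-\int_{t<T}\bigl(AD\zeta\cdot D\chi+\beta\zeta\chi_t\bigr)\le C .
\]
Hence $\nu=\chi|Dv|^2+|D\chi|$ is integrable.

Put $Y=\Phi(Dv)-\Phi(0)$ and $V=\chi(v+Y_n/\beta)$. By \eqref{div},
\begin{equation}\label{Vt}
\beta V_t=-e^{-t}\Div_x(\chi Y')+O(\nu),\qquad|\chi Y'|^2\le C\nu .
\end{equation}
So the bounded functions $V(\cdot,t)$ converge in distributions, as $t\to\infty$, to some
$h\in L^\infty(\R^m)$. Let $\phi_T$ be a standard mollifier supported in $|x-\xi|<e^{-T}$, and set
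\[
\mu(\xi,T)=e^{mT}\int_T^\infty\!\int_{|x-\xi|<e^{-T}}\nu\,dx\,dt .
\]
Testing \eqref{Vt} with $\phi_T$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{moll}
\Bigl|\int\bigl(h-V(\cdot,T)\bigr)\phi_T\,dx\Bigr|\le C\bigl(\mu^{1/2}+\mu\bigr)(\xi,T).
\end{equation}
For almost every $\xi$, Lebesgue's differentiation theorem gives $\int h\phi_T\to h(\xi)$ and
\[
\limsup_{T\to\infty}\mu(\xi,T)\le C\int_j^\infty\nu(\xi,t)\,dt\quad\text{for every integer }j .
\]
Hence $\mu(\xi,T)\to0$ almost everywhere.

Take such a $\xi\in E$ at which $v$ is bounded in all tubes. The rescalings $v_T$ of $v$ at
$(\xi,T)$ are locally bounded. By Lemma \ref{grad} they subconverge smoothly to entire solutions.
Since $\mu\to0$, every limit has zero gradient on $\{|x|<e^{-t},\ t>0\}$, and is constant by
analyticity. Thus $Dv_T\to0$ locally uniformly. In particular
$\int V(\cdot,T)\phi_T-v(\xi,T)\to0$, and \eqref{moll} gives $v(\xi,T)\to h(\xi)$. So
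$v_T\to h(\xi)$ locally uniformly, which is convergence in every tube.
\end{proof}

\section{The boundary values determine the soliton}\label{s4}

The point of the next estimate is that it requires no smallness of $M$ and no regularity of the
traces.

\begin{proposition}\label{stab}
Let $v,\tilde v$ be entire solutions bounded by $M$ on $Q^*$, with traces $h,\tilde h$ on
$\{|x|<1\}$. There are $p\geq3$ and $C$, depending only on $M$, such that for all $T\ge1$
\[
\int_{|x|<1/2}(\tilde v-v)_+^p(x,T)\,dx\le C\int_{|x|<1}(\tilde h-h)_+\,dx+Ce^{-T/2}.
\]
\end{proposition}

\begin{proof}
The traces exist by Theorem \ref{fatou}. Put $w=\tilde v-v$ and
$\tilde A=\int_0^1\Phi'(Dv+\sigma Dw)\,d\sigma$. In $Q$ we have $\tilde A\ge\lambda I$,
$|\tilde A-A|\le C|Dw|$ and $|A-A_0|\le C\e$, where $A$ and $\e$ are formed from $v$. By
\eqref{div},
\begin{equation}\label{weq}
D\cdot(\tilde A\,Dw)+\beta w_t=O\bigl((\e+|Dw|)|Dw|\bigr).
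\end{equation}
With $\zeta$ from Lemma \ref{zeta}, define
\[
F=w_+^pe^\zeta,\qquad J=e^\zeta\bigl(pw_+^{p-1}\tilde A\,Dw+w_+^pA\,D\zeta\bigr),\qquad
\mathcal E=J-A_0DF .
\]
Let $\alpha=A_0^{nn}$ and $\gamma=\beta/\alpha$. Since $\alpha\le1/W(0)$, we have $\gamma\ge1$.

\medskip\noindent
\emph{Claim.} For suitable $\Lambda$ and $p$,
\begin{equation}\label{claim}
D\cdot J+\beta F_t\ge\gamma|\mathcal E|\quad\text{in }Q .
\end{equation}

Both sides vanish where $w\le0$. Where $w>0$, put $X=pDw/w$ and $\eta=X+D\zeta=DF/F$. Then
$J=F(\tilde AX+AD\zeta)$, and \eqref{weq} gives
\begin{align*}
\frac{D\cdot J+\beta F_t}F&=\eta\cdot\tilde A\eta+\eta\cdot(A-\tilde A)D\zeta
-\frac1pX\cdot\tilde AX+\cL\zeta+O\bigl((\e+|Dw|)|X|\bigr),\\
\frac{\mathcal E}F&=(A-A_0)\eta+(\tilde A-A)X .
\end{align*}
Now use $|Dw|\le2M|X|/p$, $|X|\le|\eta|+|D\zeta|$, $|D\zeta|\le C_\Lambda\e$ and $\e\le C$. We find
\begin{align*}
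\frac{D\cdot J+\beta F_t-\gamma|\mathcal E|}F\ge{}&\lambda|\eta|^2+\Lambda(\e^2+\e|D\zeta|)\\
&-C\e(|\eta|+|D\zeta|)-\frac{C'_\Lambda}p(|\eta|^2+\e^2),
\end{align*}
where $\lambda,C$ do not depend on $\Lambda$ or $p$, and $C'_\Lambda$ does not depend on $p$.
Choose $\Lambda$ so that the first three terms together are at least
$\frac\lambda2|\eta|^2+\e^2$. Then choose $p$ large. This proves the claim.

\medskip
Let $\chi(x)$ be a cutoff function supported in $|x|<1$ and equal to $1$ for $|x|\le\frac12$, and
let $k(t)=\min(1,e^{\gamma(t-T)})$. Multiply \eqref{claim} by $\chi k$ and integrate over $0<t<S$,
where $S>T$. Both $F$ and $J$ are bounded, and $k(0)+\int_0^\infty ke^{-t}\,dt\le Ce^{-T/2}$. So
\begin{equation}\label{int}
\gamma\int\chi k|\mathcal E|+\int\chi k'(J_n+\beta F)\le\int_{t=S}\chi(J_n+\beta F)+Ce^{-T/2}.
\end{equation}
We have $k'=0$ for $t>T$. For $t<T$ we have $k'=\gamma k$ and
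\[
k'(J_n+\beta F)=\beta\,\partial_t(kF)+\gamma ke^{-t}\sum_{i\le m}A_0^{ni}\partial_{x_i}F
+\gamma k\mathcal E_n .
\]
After integration by parts in $x$, the middle term contributes $O(e^{-T/2})$. The last term is
absorbed by the first term of \eqref{int}. Since $|J|+F\le Cw_+$, we arrive at
\[
\beta\int_{t=T}\chi F\le C\int_{t=S}\chi w_++Ce^{-T/2}.
\]
Let $S\to\infty$ and use dominated convergence.
\end{proof}

\begin{lemma}\label{closed}
Let $v_j$ be entire solutions, uniformly bounded on $Q^*$, which converge locally uniformly to a
solution $v$. If their traces $h_j$ converge to $h$ in $L^1(|x|<1)$, then $v$ has trace $h$ almost
everywhere in $|x|<\frac12$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{stab} to $v_j$ and $v_l$ in both orders. Let $j\to\infty$, then
$T\to\infty$, then $l\to\infty$.
\end{proof}

By rescaling, Lemmas \ref{barrier} and \ref{closed} may be used at every location and scale.

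\begin{lemma}\label{comp}
Let $v,\tilde v$ be entire solutions whose traces satisfy $\tilde h\le h$ almost everywhere.
Suppose that both are bounded, or that both come from elements of $\cS$ by \eqref{vb}. Then
$\tilde v\le v$.
\end{lemma}

\begin{proof}
Suppose $\delta=\sup(\tilde v-v)>0$, and let $P_j$ be a maximizing sequence. The supremum is not
attained, for otherwise $\tilde v-v\equiv\delta$, contrary to the assumption on the traces. In the
second case we may therefore assume, after a rotation about $o$, that $P_j$ converges to a point
of $\{y=0\}$.

In both cases the rescalings $v_j,\tilde v_j$ at $P_j$ are uniformly bounded on $Q^*$ and on
compact sets. By Lemma \ref{grad} and the strong maximum principle, $\tilde v_j-v_j\to\delta$
locally uniformly along a subsequence. Proposition \ref{stab} now gives $\delta^p\le Ce^{-T/2}$
for every $T\geq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
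Every $u\in\cS$ has bounded boundary values almost everywhere, by Theorem \ref{fatou}. Since we
may add constants, Lemma \ref{comp} gives \eqref{iso} and hence uniqueness. It remains to prove
existence.

For a radial function with derivative $\varphi(r)\ge0$, and with $z=2|\tau|\tanh(r/2)$,
\[
W\Div\frac GW-c=\frac{(1+z^2)\varphi'-\varphi zz'}{W^2}+m\varphi\coth r-c .
\]
For $\varphi=a(1-e^{(1-r)/2})_+$ this equals $-c$ when $r<1$, and is at most
$c(\coth r-1-\frac12e^{(1-r)/2})\le0$ when $r>1$. For $\varphi=a+4|\tau|e^{-r/2}$ it is
nonnegative, because $\varphi zz'/W^2\le z'/2\le2|\tau|e^{-r}$. We obtain a Lipschitz weak
supersolution and a Lipschitz weak subsolution on $\Hy^n$, each at bounded distance from $ar$.

Let $f$ be smooth. By Lemma \ref{dir} there is a solution $u^R$ in $B_R(o)$ with boundary data
$aR+f$. Comparison with the two radial functions gives $|u^R-ar|\le C$, so a subsequence converges
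to some $u\in\cS$ as $R\to\infty$. Fix $\xi\in\R^m$ and $\delta>0$. In a small Euclidean
neighborhood of $(\xi,0)$, independent of $R$, we have $|v^R-f(\xi)-b(\xi)|\le\delta$ on
$\partial B_R(o)$. Apply Lemma \ref{barrier} with $\Omega=B_R(o)$ and let $R\to\infty$. It follows
that $\limsup|u-ar-f(\xi)|\le\delta$ at $\xi$. A rotation takes care of the point $\infty$. So
$u-ar$ extends continuously by $f$.

Continuous $f$ are obtained by uniform approximation and \eqref{iso}. For $f\in L^\infty$, take
uniformly bounded smooth $f_j\to f$ in $L^1$. By \eqref{iso} and Lemma \ref{grad}, a subsequence
of $u_{f_j}$ converges to an element of $\cS$. Its boundary values are $f$, by Lemma \ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{remove}]
Place an exceptional point at $x=0$, $y=0$. Choose a Euclidean half-ball $O$ about it whose closure
contains no other exceptional point. There is $K$ such that $|v|\le K$ on the spherical part of
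$\partial O$, and $\limsup|v|\le K$ at all points of the flat part other than $0$. We show that
$|v|\le K$ in $O$.

Let $\rho$ be the signed hyperbolic distance from the hemisphere of Euclidean radius $\delta$ about
$0$, positive outside. For $\rho>\rho_0>0$ put
\[
q(\rho)=\bigl(e^{2k(\rho-\rho_0)}-1\bigr)^{-1/2},\qquad\psi(\rho)=\int_\rho^\infty q .
\]
Then $\psi$ is bounded, $\psi'(\rho_0)=-\infty$ and $\psi''=kq(1+q^2)$. Let $\sigma$ be the sine of
the angle between $\nabla t$ and $\nabla\rho$. Since $\nabla^2t=g-dt^2$ and
$\nabla^2\rho=\tanh\rho\,(g-d\rho^2)$, the functions $at\pm\psi(\rho)$ satisfy
\[
g^{ij}\nabla_iG_j-c=-\frac{aq^2\sigma^2}{W^2}
\mp q\tanh\rho\Bigl(m-\frac{a^2\sigma^2}{W^2}\Bigr)\pm\psi''\,\frac{1+a^2\sigma^2}{W^2}.
\]
Using $W^2\ge1+(q-a)^2$, we get
\begin{equation}\label{vert}
\mp(g^{ij}\nabla_iG_j-c)\ge q\Bigl(m\tanh\rho-\frac{a(a+q)\sigma^2}{W^2}-Ck\Bigr).
\end{equation}

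Put $l=\max(a,q)$. Then $W^2\ge1+l^2\sigma^2$ and $a(a+q)\le a^2+l^2$, so the fraction in
\eqref{vert} is less than $2$. If $a\le1$ it is less than $1$, since equality would force
$a=q=\sigma=1$, and then $W^2=3$. The fraction is continuous in $q\geq0$ and the angle, and tends to
zero uniformly as $q\to\infty$. Under our hypotheses its supremum is therefore less than $m$. So
\eqref{vert} is positive for large $\rho_0$ and small $k$, both independent of $\delta$.

If $v-\psi(\rho)$ exceeded $K$ in $O\cap\{\rho\ge\rho_0\}$, it would attain its maximum at a point
of $O$. By \eqref{vert} this point cannot have $\rho>\rho_0$. It cannot have $\rho=\rho_0$ either,
since $\psi'(\rho_0)=-\infty$. Hence $v\le K+\psi(\rho)$, and likewise $v\ge-K-\psi(\rho)$. Letting
$\delta\to0$ gives $|v|\le K$. Thus $u-ar$ is bounded near every boundary point, and $u\in\cS$. The
last assertion follows from Theorem \ref{main}.
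\end{proof}

\section{Counterexamples of arbitrarily slow growth}\label{s5}

We superpose periodic boundary layers at widely separated scales, as Wolff \cite{Wo} did for the
$p$-Laplacian. In part (ii) the resulting random walk is stopped at zero, as in Kahane's singular
measure \cite{Ka}.

For $0\le\theta\le1$, let $\sigma_\theta$ be the $1$-periodic function equal to $1$ on $[0,\theta)$
and to $-1$ on $[\theta,1)$.

\begin{lemma}\label{cell}
There are $\theta\in(0,1)$ and a bounded entire solution $v_\theta$ with trace
$\sigma_\theta(x_1)$ such that $v_\theta\to0$ uniformly as $t\to-\infty$.
\end{lemma}

\begin{proof}
For any $\theta$, apply Theorem \ref{main} to $f=\sigma_\theta(Nx_1)$ and rescale at $(0,\log N)$.
A subsequence converges as $N\to\infty$. By Lemma \ref{closed}, subtracting $b(0)$ from the limit
gives a bounded entire solution $v_\theta$ with trace $\sigma_\theta(x_1)$. By Lemma \ref{comp} it is
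unique. Hence it is periodic in $x_1$ and independent of $x_2,\dots,x_m$, and $|v_\theta|\le1$. By
uniqueness and Lemma \ref{closed} it depends continuously on $\theta$, locally uniformly.

By Lemma \ref{grad}, the oscillation of $v_\theta(\cdot,t_0)$ is at most $Ce^{t_0}$. For $t<t_0$, the
values of $v_\theta$ lie between the extreme values of $v_\theta(\cdot,t_0)$. This follows from the
maximum principle with the barriers $\pm\delta(t_0-t)$, $\delta\to0$, since $Lt=m>0$. So there is a
constant $\ell(\theta)$ with $|v_\theta-\ell(\theta)|\le Ce^t$, where $C$ is independent of $\theta$.
Therefore $\ell$ is continuous. As $\ell(0)=-1$ and $\ell(1)=1$, it has a zero.
\end{proof}

Fix this $\theta$. Suppose that $f\in L^\infty$ is constant on each member of a finite family of
disjoint bounded open boxes in $\R^m$. On each box $\Pi=(x_1^0,x_1^0+l)\times\Pi'$ of the family, add
$\sigma_\theta(N(x_1-x_1^0)/l)$ to $f$, where $N$ is a positive integer. Call the result $f^N$.

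\begin{lemma}\label{osc}
As $N\to\infty$, $u_{f^N}\to u_f$ locally uniformly.
\end{lemma}

\begin{proof}
Let $u\in\cS$ be a subsequential limit. By Theorem \ref{main} it suffices to show that $u$ has
boundary values $f$ almost everywhere. Outside the closed boxes this follows from Lemma
\ref{closed}.

Let $\xi\in\Pi$ and $\delta>0$. Choose $T$ with $|v_\theta(\cdot,-T)|\le\delta$, and a closed ball
$U\subset\Pi$ about $\xi$ on which $|b(x)-b(\xi)|\le\delta$. Let $v^N$ correspond to $u_{f^N}$, and put
$t_N=\log(N/l)$. We claim that for large $N$
\begin{equation}\label{layer}
|v^N(x,t_N-T)-f(\xi)-b(\xi)|\le3\delta\qquad(x\in U).
\end{equation}
Indeed, let $x_N\to x_\infty$ in $U$. Along a subsequence, the rescalings of $v^N$ at $(x_N,t_N)$
converge to a bounded entire solution, and their traces converge in $L^1_{\rm loc}$ to
$f(\xi)+b(x_\infty)$ plus a translate of $\sigma_\theta(x_1)$. By Lemmas \ref{closed} and \ref{comp},
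the limit is $f(\xi)+b(x_\infty)$ plus a horizontal translate of $v_\theta$. This proves
\eqref{layer}.

Apply Lemma \ref{barrier} above $U$ with $\Omega=\{t<t_N-T\}$, and let $N\to\infty$. We get
$\limsup|u-ar-f(\xi)|\le3\delta$ at $\xi$, and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Both examples come from the following scheme. Start with a step function $f_0$ with $|f_0|\le1$, and
a number $0<\delta\le\frac18$. Given $f_k$, write $u_k=u_{f_k}$. Choose a family of boxes on which
$f_k$ is constant, and a radius $R_k>R_{k-1}+1$ (with $R_{-1}=0$) such that $\omega(R_k)\ge k+3$. By
Lemma \ref{osc} we can take $f_{k+1}=f_k^N$ with $N$ so large that
\begin{equation}\label{step}
|u_{k+1}-u_k|\le2^{-k-1}\delta\quad\text{on }\overline B_{R_k}(o).
\end{equation}
Then $u_k$ converges to an entire solution $u$, and $|u-u_k|\le\delta$ on $\overline B_{R_k}(o)$. By
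\eqref{iso}, $|u_k-B|\le k+1$. Hence $|u-B|\le k+2\le\omega(r)$ for $R_{k-1}\le r\le R_k$.

\medskip
(i) Take $f_0=0$. At step $k$ use boxes that fill $(-k-1,k+1)^m$ up to a null set. Choose $R_k$ so
large that $|u_k-aR_k-f_k|\le\frac18$ on $\partial B_{R_k}(o)$, outside a set of directions of measure
$2^{-k}$. By the Borel--Cantelli lemma, on almost every ray the value of $u-ar$ at $r=R_k$ is within
$\frac14$ of $f_k$ for all large $k$. Also $|f_{k+1}-f_k|=1$ there for all large $k$. So $u-ar$ has no
finite limit on such a ray.

\medskip
(ii) Let $f_0$ vanish outside the cube $(0,1)^m$. On the cube put $f_0=1$ if $\theta\le\frac12$, and
$f_0=-1$ otherwise. By \eqref{iso} and the strong maximum principle, $u_0(o)\ne B(o)$. Taking
$\delta<|u_0(o)-B(o)|$ ensures that $u\ne B$.

At step $k$ use exactly the boxes on which $f_k\ne0$, and let $E_k$ be the union of their closures.
Each box contains a whole number of periods. So on the cube, with Lebesgue measure, $(f_k)$ is the
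random walk with steps $+1$ and $-1$ of probabilities $\theta$ and $1-\theta$, stopped at $0$. Its
drift is zero or points towards $0$, so it stops almost surely. Thus the $E_k$ decrease to a compact
set $E$ of measure zero.

In the closed ball model, let $K_k$ be the set of points at Euclidean distance at least $1/(k+1)$ from
$E_k$. Choose a continuous $h\ge0$ on $S^{n-1}$ which equals $k+2$ on $E_k$ and vanishes on
$K_k\cap S^{n-1}$. For all $N$, \eqref{iso} gives
\[
|u_{f_k^N}-u_k|\le u_h-u_{-h},\qquad|u_k-B|\le u_h-u_{-h}.
\]
The right side extends continuously by $2h$ to the ideal boundary. Together with Lemma \ref{osc}, this
shows that for large $N$ the bound \eqref{step} also holds on $K_k\cap\Hy^n$. We choose $N$ in this way.

Every $\xi\in S^{n-1}\setminus E$ has a neighborhood which lies in $K_k$ for all large $k$. There
$u_k\to u$ uniformly, and $u_k-B\to0$ at $\xi$ for each such $k$. Hence $u-B\to0$ at $\xi$.
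\end{proof}

\end{document}
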